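\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbbm 1}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mch}{\mathcal H}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mct}{\mathcal T}
\newcommand{\mcu}{\mathcal U}
\newcommand{\mcv}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\title{Off-diagonal asymptotics of partial Bergman kernels without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

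\begin{document}
\maketitle

\begin{abstract}
We find the off-diagonal scaling asymptotics of the partial Bergman kernel of an arbitrary self-adjoint Berezin--Toeplitz operator at a regular energy. The leading term is the Cauchy--Szeg\H{o} kernel of a Hamiltonian trajectory, twisted by the quantized Poincar\'e map. Only resonant stable closed orbits are excluded. We also characterize the sets on which propagation for finite times describes the kernel uniformly. Rotations of spheres show that neither the hypothesis nor the general remainder can be improved.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,\omega)$ is a closed K\"ahler manifold of complex dimension $n$, and $L\to M$ is a holomorphic Hermitian line bundle with Chern curvature $-i\omega$. We write $\mch_k=H^0(M,L^k)$, and $\Pi_k:L^2(M,L^k)\to\mch_k$ for the orthogonal projection defined by the Liouville measure. The Schwartz kernel of an operator $B$ on $\mch_k$ is denoted by $B(z,w):L_w^k\to L_z^k$.

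Consider a self-adjoint Berezin--Toeplitz operator
\[
\hat H_k=\Pi_kH(\cdot,k)\Pi_k,\qquad H(\cdot,k)\sim H+k^{-1}H_1+\cdots,
\]
where the expansion is real and holds in the $C^\infty$ topology. Define $X$ by $\omega(X,\cdot)=-dH$. Its flow $\varphi_t$ need not be periodic or holomorphic. The orbit of $x$ is denoted by $\mco_x$. Fix a regular value $E$ of $H$ and a bounded real sequence $\epsilon_k$, and put
\[
\Sigma=H^{-1}(E),\qquad E_k=E+\frac{\epsilon_k}k,\qquad A_k=k(\hat H_k-E_k).
\]
We study the \emph{partial Bergman kernel}, that is, the kernel of
\[
\Pi_{k,E_k}=\one_{[E_k,\infty)}(\hat H_k)=\one_{[0,\infty)}(A_k).
\]
The parameter $k$ may be restricted to any infinite subset of $\NN$.

Its behaviour on the diagonal was found by Zelditch and Zhou \cite{zz1,zz2}. Away from the diagonal, Shabtai \cite{sh} showed that the kernel is negligible outside $\Sigma\times\Sigma$. On $\Sigma\times\Sigma$ he treated the case where $\varphi$ is a holomorphic circle action and $\hat H_k$ is its Kostant--Souriau operator. The kernel is then negligible at points on different orbits, while along a free orbit, in an invariant frame,
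\begin{equation}\label{old}
\Big(\frac{2\pi}k\Big)^n\Pi_{k,E}(x,\varphi_tx)=e^{-i\lceil kE\rceil t}\,\frac{1-i\cot(t/2)}{2|X|\sqrt{\pi k}}+O(k^{-3/2}).
\end{equation}
He raised two problems: to remove the symmetry, and to describe the kernel uniformly. Ioos \cite{ioos} has since obtained full off-diagonal expansions, also on non-compact manifolds, again for holomorphic circle actions. The present article addresses both problems for arbitrary $\hat H_k$.

Without symmetry, the closest results concern either smoothed projections or the diagonal. The kernel of $f(A_k)$, for $f$ with compactly supported Fourier transform, is studied in \cite{bpu,pao,zz3,clf}. In particular, Charles and Le Floch \cite{clf} describe it off the diagonal, and their theorem on the propagator is our analytic input. Sharp spectral windows are treated in \cite{zz3} on the diagonal, at points which are non-periodic or satisfy a strong hyperbolicity hypothesis. The use of a return operator in pointwise Weyl laws is due to Safarov (see \cite{sv}). Its metaplectic version, and the special role of elliptic orbits, appear in Zelditch's on-diagonal results for Grauert tubes \cite{ze}. Related off-diagonal results in other settings include \cite{ch,cgk} for the Laplacian and \cite{ac} for weighted polynomials in the plane. To our knowledge, no analogue of (\ref{old}) was known for general $\hat H_k$.

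\subsection{Main results}

The leading term is built from the linearized flow. For a Hermitian space $V$ of complex dimension $m$, let $du$ be $(2\pi)^{-m}$ times Lebesgue measure. The Fock space $\mcf(V)\subset L^2(V,du)$ consists of the functions $f$ for which $e^{|u|^2/4}f(u)$ is holomorphic; in particular $\mcf(0)=\CC$. Set
\[
(W(\xi)f)(u)=e^{\frac i2\omega(\xi,u)}f(u-\xi),\qquad e_0(u)=e^{-|u|^2/4},\qquad e_v=W(v)e_0 .
\]
A \emph{quantization} of a linear symplectic isomorphism $g:V\to V'$ is a unitary map $\mcu:\mcf(V)\to\mcf(V')$ such that $\mcu W(\xi)=W(g\xi)\mcu$ for all $\xi$. It exists and is unique up to a phase. Let $\mcu_t(x)$ be the quantization of $d_x\varphi_t$ for which $\langle\mcu_t(x)e_0,e_0\rangle$ equals
\begin{equation}\label{at}
a_t(x)=\det\big((d_x\varphi_t)^{1,0}\big)^{-1/2}\exp\Big(-i\int_0^t(H_1+\tfrac12\Delta H)(\varphi_rx)\,dr\Big).
\end{equation}
Here $\Delta$ is the holomorphic Laplacian, the determinant is computed in a parallel unitary frame along the trajectory, and the root is continuous in $t$ with $a_0=1$.

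Suppose that $X_x\ne0$, and let $N_x\subset T_xM$ be the orthogonal complement of $X$ and $\grad H$. Since $N_x\simeq\ker d_xH/\RR X$, the flow induces symplectic maps $P_t(x):N_x\to N_{\varphi_tx}$. For $v=pX+b\grad H+v'$ with $v'\in N_x$, define
\begin{equation}\label{eta}
\eta_x(v)=\Big(\frac{2\sqrt\pi}{|X_x|}\Big)^{1/2}e^{-\frac12|X_x|^2b(b-ip)}\,e_{v'}\in\mcf(N_x).
\end{equation}
Let $y=\varphi_tx$. By Lemma \ref{descent}, the Gaussian integral
\begin{equation}\label{defV}
\langle\mcv_t(x)\eta_x(v),\eta_y(u)\rangle=\int_\RR\langle W(sX_y)\,\mcu_t(x)e_v,e_u\rangle\,ds
\end{equation}
defines a quantization $\mcv_t(x)$ of $P_t(x)$. Let $\mct_t(x):L_x\to L_y$ be the parallel transport along the trajectory, and put
\[
\mcv_{k,t}(x)=e^{i\epsilon_kt}\,\mcv_t(x)\otimes\mct_t(x)^{\otimes k}.
\]
The matrix coefficients of $\mcv_{k,t}(x)$ are maps $L_x^k\to L_y^k$.

If $x\in\Sigma$ is periodic with least period $T$, we call $P=P_T(x)$ its Poincar\'e map and
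\[
\mcr_k=\mcv_{k,T}(x)=\zeta_k\mcv_T(x),\qquad \zeta_k=e^{i\epsilon_kT}\mct_T(x)^k\in S^1,
\]
its \emph{return operator}. We write $\mcr_k=e^{-iT\Lambda_k}$, where the self-adjoint operator $\Lambda_k$ is defined by the branch of the logarithm with values in $[0,2\pi/T)$.

\begin{definition}
A point $x\in\Sigma$ is \emph{stable} if it is periodic and $\sup_{m\in\ZZ}\|P^m\|<\infty$. It is \emph{resonant} if it is periodic and $\liminf_k|\zeta_k\nu-1|=0$ for some eigenvalue $\nu$ of $\mcv_T(x)$.
\end{definition}

Only stable points can be resonant (Lemma \ref{spectrum}). For these, resonance is a Bohr--Sommerfeld condition, and a suitable choice of $\epsilon_k$ avoids it.

For $v\in T_xM$ we write $x_v=\exp_x(v/\sqrt k)$, and we identify $L_{x_v}$ with $L_x$ by parallel transport along the geodesic. Finally, let $c_k=\sqrt k\,(2\pi/k)^n$.

\begin{theorem}\label{main}
Let $x\in\Sigma$ be non-resonant. The following estimates hold uniformly for $u,v$ in bounded sets.
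\begin{enumerate}
\item If $y\in\Sigma\setminus\mco_x$, then $c_k\Pi_{k,E_k}(y_u,x_v)=o(1)$.
\item If $y=\varphi_tx\neq x$, then
\begin{equation}\label{formula}
c_k\Pi_{k,E_k}(y_u,x_v)=\big\langle\mcv_{k,t}(x)G_k(t)\eta_x(v),\eta_y(u)\big\rangle+o(1),
\end{equation}
where
\[
G_k(t)=\begin{cases}\dfrac i{2\pi t}&\text{if $x$ is not periodic},\\[2ex]
\dfrac{e^{it\Lambda_k}}{T(1-e^{2\pi it/T})}&\text{if $x$ has least period $T$}.\end{cases}
\]
The estimate is uniform for $t$ in compact subsets of $\{t:\varphi_tx\ne x\}$.
\end{enumerate}
If $x$ is not stable, the leading term of (\ref{formula}) equals the absolutely convergent sum
\begin{equation}\label{series}
\sum_{r:\ \varphi_rx=y}\frac i{2\pi r}\big\langle\mcv_{k,r}(x)\eta_x(v),\eta_y(u)\big\rangle .
\end{equation}
\end{theorem}

\begin{remark}
At a non-periodic point the theorem gives
\[
\Big(\frac{2\pi}k\Big)^n|\Pi_{k,E_k}(\varphi_tx,x)|\sim\frac1{|t|\sqrt{\pi k\,|X_x|\,|X_{\varphi_tx}|\,|\det P_t(x)^{1,0}|}} .
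\]
At a periodic point, the factor $e^{-i\lceil kE\rceil t}$ of (\ref{old}) becomes a fractional power of the return operator.
\end{remark}

In this generality $o(1)$ cannot be replaced by any rate (Proposition \ref{sharp}). However, the remainder of \cite{sh} persists under a hypothesis on the single orbit $\mco_x$. This hypothesis holds for every Hamiltonian when $n=1$, and for every circle action, holomorphic or not.

\begin{theorem}\label{finite}
Let $x\in\Sigma$ be a non-resonant periodic point whose Poincar\'e map has finite order. Then the remainder in Theorem \ref{main} is $O(k^{-\infty})$ in the first item, and
\[
O\big((|u|+|v|)k^{-1/2}+k^{-1}\big)
\]
in the second item, with the same uniformity.
\end{theorem}

We turn to the uniform description. Write $\check f(t)=\int f(\lambda)e^{it\lambda}d\lambda$. We call $f$ \emph{band-limited} if $\check f\in C_c^\infty(\RR)$. A \emph{smoothed step} is a function $\Theta(\lambda)=\int_{-\infty}^\lambda\theta$, where $\theta$ is real and band-limited and $\int\theta=1$. For $\tau>0$ we have
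\begin{equation}\label{cauchy}
\Theta(\tau A_k)=\frac i{2\pi}\int\frac{\check\theta(t/\tau)}{t+i0}\,e^{-itA_k}\,dt .
\end{equation}
Only a bounded range of times occurs. Hence the kernel of (\ref{cauchy}) is, uniformly on $M\times M$ and up to $O(k^{-\infty})$, a one-dimensional oscillatory integral (Remark \ref{explicit}).

\begin{theorem}\label{uniform}
Let $K\subset M$ be compact and let $\Theta$ be a smoothed step. The following are equivalent.
\begin{enumerate}
\item $K\cap\Sigma$ contains no stable point.
\item For every bounded sequence $\epsilon_k$,
\[
\lim_{\tau\to\infty}\limsup_{k\to\infty}\ c_k\sup_{M\times K}\big|\Pi_{k,E_k}-\Theta(\tau A_k)\big|=0 .
\]
\end{enumerate}
\end{theorem}

Thus, if $\Sigma$ carries no stable orbit, (\ref{cauchy}) describes the partial Bergman kernel on all of $M\times M$, to the order $k^{n-1/2}$ at which the off-diagonal terms appear.

Formula (\ref{cauchy}) takes the place of the periodic Hilbert transform used in \cite{sh}. As usual in Tauberian arguments, its error is bounded by the spectral mass near $E_k$. We express this mass through the spectral measure of the return operator. Theorem \ref{finite} needs two further ideas: we choose $\Theta$ to agree with the sharp step on the model spectrum, and we iterate a Hilbert--Schmidt estimate in a thin tube around the orbit.

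\section{Circle actions and rotations of spheres}

\subsection{Holomorphic circle actions}

We first recover the asymptotic formula of \cite{sh}. Let $\varphi$ be a holomorphic circle action whose generic stabilizer has order $N$. Let $\hat H_k=H-\frac ik\nabla_X$, normalized so that $k\hat H_k$ has spectrum in $N\ZZ$. This is a Berezin--Toeplitz operator by Tuynman's formula (see \cite{sh}). The choice $kE_k=N\lceil kE/N\rceil-N/2$ gives $\Pi_{k,E_k}=\Pi_{k,E}$.

The propagator is the lifted action on sections. Hence $a_t=1$ and $\mcu_te_v=e_{d\varphi_tv}$. In an invariant frame, $e^{i\epsilon_kt}\mct_t^{\otimes k}=e^{iktE_k}$. It follows that $\mcv_{k,2\pi/N}(x)=-\Id$ for all $x\in\Sigma$. So Theorem \ref{finite} applies at every point of $\Sigma$, including the exceptional orbits, which the formula of \cite{sh} does not cover.

On a generic orbit, $T=2\pi/N$ and $\Lambda_k=N/2$. For $v=a\grad H$ and $u=b\grad H$, the leading term of (\ref{formula}) is
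\[
e^{-(a^2+b^2)|X|^2/2}\,e^{iN\lceil kE/N\rceil t}\,\frac{N}{\sqrt\pi\,|X|\,(1-e^{iNt})}.
\]
Taking adjoints gives the formula of \cite{sh}, with the same remainder. That paper uses gradient lines rather than geodesics, which changes the result by $O((|a|+|b|)k^{-1/2})$.

\subsection{Rotations of one and two spheres}

Let $I:\CC P^1\to[-\frac12,\frac12]$ be the height function, let $L$ be the hyperplane bundle, and let $k$ be even. The Kostant--Souriau operator $\hat I_k$ has an orthonormal eigenbasis $s_m$, $|m|\le k/2$, with $k\hat I_ks_m=ms_m$. On the equator, Stirling's formula gives
\begin{equation}\label{stirling}
|s_m|^2=\frac{k+1}{2\pi}\,2^{-k}\binom k{k/2+m}\ge c\sqrt k\qquad(|m|\le\sqrt k).
\end{equation}

The operators $\hat I_k\pm k^{-2}$ have the same $H$ and $H_1$. Their projections at $E_k=0$ differ by $s_0\otimes s_0^*$, and $c_k|s_0(y)||s_0(x)|\geq c$ for $x,y$ on the equator. Thus the non-resonance hypothesis of Theorem \ref{main} cannot be dropped.

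Now take $M=\CC P^1\times\CC P^1$ and $E=0$. For $\alpha\in(1,2)$ let $\hat H_k=\hat I_k\otimes1+\alpha\,1\otimes\hat I_k$, with flow $\varphi^\alpha$. Fix a point $x$ of the product $\mathbb T$ of the equators. If $\alpha$ is irrational, then $x$ is not periodic.

\begin{proposition}\label{sharp}
Let $\delta_k\to0$ be positive. There exist an irrational $\alpha$ and $y\in\mathbb T\setminus\mco_x$ with the following property. In each item of Theorem \ref{main} (at $y$ and at $t=1$ respectively, with $u=v=0$), the remainder fails to be $O(\delta_k)$ for at least one of the two sequences $\epsilon_k=\pm\delta_k$.
\end{proposition}

\begin{proof}
Put $J_k(\alpha,y)=c_k|\one_{[-\delta_k,\delta_k)}(k\hat H_k)(y,x)|$. The leading terms for $\epsilon_k=\pm\delta_k$ differ by $O(\delta_k)$. It therefore suffices to make both $J_k(\alpha,y)/\delta_k$ and $J_k(\alpha,\varphi_1^\alpha x)/\delta_k$ unbounded.

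Let $\alpha=p/q$ and $\delta_k<1/q$. Then $0$ is the only eigenvalue of $k\hat H_k$ in $[-\delta_k,\delta_k]$, and its eigenspace contains the sections $s_{-lp}\otimes s_{lq}$. By invariance and (\ref{stirling}), for large $k$,
\[
J_k(\alpha,y)=J_k(\alpha,x)\ge c(\alpha)>0\qquad(y\in\mco_x).
\]
For a fixed such $k$, the function $J_k$ is continuous near $(\alpha,y)$.

Given $m$, consider the pairs $(\alpha,y)\in(1,2)\times\mathbb T$ for which both quotients exceed $m$ for some $k$. We have shown that this set contains a neighborhood of every pair with $\alpha$ rational and $y\in\mco_x$. Such pairs are dense. On the other hand, the pairs with $\alpha$ rational or $y\in\mco_x$ form a meagre set. Baire's theorem completes the proof.
\end{proof}

In particular, a partial Bergman kernel need not be negligible at points on different orbits.

\section{The quantized Poincar\'e map}

We use the following standard facts \cite[Chapters 1 and 4]{fol}. We have $f(u)=\langle f,e_u\rangle$, $f=\int f(v)e_v\,dv$, and $W(\xi)W(\xi')=e^{\frac i2\omega(\xi,\xi')}W(\xi+\xi')$. If $\mcu$ quantizes $g$, then
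\begin{equation}\label{gauss}
(\mcu e_0)(u)=a\,e^{q(u)-|u|^2/4},\qquad |a|=|\det g^{1,0}|^{-1/2}=\prod_i(\cosh r_i)^{-1/2}.
\end{equation}
Here $e^{\pm r_i}$ are the singular values of $g$. The holomorphic quadratic form $q$ depends smoothly on $g$, and $\re q(u)<|u|^2/4$ for $u\ne0$. Consequently,
\begin{equation}\label{decay}
|\langle\mcu e_v,e_u\rangle|=|(\mcu e_0)(u-gv)|\le\sqrt2\,\|g\|^{-1/2},
\end{equation}
where we set $\|g\|=1$ on the zero space.

The next lemma is a linear case of reduction by group averaging (cf.\ \cite{lan}).

\begin{lemma}\label{descent}
Let $X_x\ne0$ and $y=\varphi_tx$. Formula (\ref{defV}) defines a quantization $\mcv_t(x)$ of $P_t(x)$, and the passage from $\mcu$ to $\mcv$ respects composition. For all $u,v$ and all $\beta\in\RR$,
\begin{equation}\label{twisted}
\Big|\int e^{-is\beta}\langle W(sX_y)\mcu_t(x)e_v,e_u\rangle ds\Big|\le\frac{2\sqrt{2\pi}}{\sqrt{|X_x||X_y|}}\,\|P_t(x)\|^{-1/2}.
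\end{equation}
\end{lemma}

\begin{proof}
Write $v=pX+b\grad H+v'$ and $u=\tilde pX+\tilde b\grad H+u'$ in $T_xM$, and put $r=s+p-\tilde p$. Since $\omega(\grad H,X)=|X|^2$,
\[
\langle W(sX)e_v,e_u\rangle=\langle e_{v'},e_{u'}\rangle\,
e^{-\frac{|X|^2}4(r^2+(b-\tilde b)^2)+\frac{i|X|^2}2(pb-\tilde p\tilde b-r(b+\tilde b))}.
\]
Integration in $r$ gives $\int\langle W(sX)e_v,e_u\rangle ds=\langle\eta_x(v),\eta_x(u)\rangle$.

Let $\mathcal S_x$ be the space of rapidly decreasing elements of $\mcf(T_xM)$. For $f\in\mathcal S_x$ put $\pi_xf=\int f(v)\eta_x(v)dv$. Fubini's theorem gives
\[
\int\langle W(sX)f,f'\rangle ds=\langle\pi_xf,\pi_xf'\rangle,\qquad
\int\langle W(sX)f,e_u\rangle ds=\langle\pi_xf,\eta_x(u)\rangle .
\]
The vectors $\eta_x(u)$ span a dense subspace. Hence $\pi_xe_v=\eta_x(v)$, and $\pi_x$ has dense range.

By (\ref{gauss}) and the equality in (\ref{decay}), $\mcu=\mcu_t(x)$ maps $\mathcal S_x$ onto $\mathcal S_y$. It also intertwines $W(sX_x)$ with $W(sX_y)$. So there is a unique unitary $\mcv$ with $\mcv\pi_x=\pi_y\mcu$. This proves (\ref{defV}) and the claim on composition.

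If $\xi=pX+\xi'$ with $\xi'\in N_x$, then $\pi_xW(\xi)=W(\xi')\pi_x$. This follows from (\ref{eta}) on the vectors $e_v$, and in general by superposition. As $g=d_x\varphi_t$ preserves $\ker dH$, the operator $\mcv$ quantizes $P_t(x)$.

For $\beta=0$, (\ref{twisted}) follows from (\ref{eta}) and from (\ref{decay}) applied to $\mcv$. In general, choose $\xi$ with $\omega(\xi,X_y)=-\beta$. Then $e^{-is\beta}W(sX_y)=W(\xi)W(sX_y)W(-\xi)$. Up to a phase, the integral is therefore the one for $\beta=0$ with $(u,v)$ replaced by $(u-\xi,v-g^{-1}\xi)$.
\end{proof}

\begin{lemma}\label{spectrum}
Let $x\in\Sigma$ be periodic.
\begin{enumerate}
\item If $x$ is not stable, then $\|P^m\|\ge c(1+|m|)$ for $m\in\ZZ$, and $\mcv_T(x)$ has no eigenvalues.
\item If $x$ is stable, then $\mcv_T(x)$ has an orthonormal eigenbasis. If $P$ has finite order $r$, the eigenvalues form a full coset of the group of $r$-th roots of unity.
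\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum of $P$ is invariant under inversion. If $x$ is not stable, then $P$ has an eigenvalue off the unit circle or a non-trivial Jordan block. Either case gives the lower bound. By (\ref{decay}), $\mcv_T(x)^m\to0$ weakly, which excludes eigenvectors.

If $x$ is stable, then $P$ lies in a compact subgroup of the symplectic group, so it is conjugate to a unitary map $P_0$. Up to a phase, $\mcv_T(x)$ is then unitarily equivalent to $f\mapsto f\circ P_0^{-1}$. Monomials in eigencoordinates, multiplied by $e_0$, form an eigenbasis of this operator. Its eigenvalues are all the products of eigenvalues of $P_0^{-1}$. When $P_0$ has order $r$, these products are exactly the $r$-th roots of unity.
\end{proof}

\section{Band-limited functions and partial Bergman kernels}

\subsection{Smoothed kernels}

The following proposition is proved in Sect.~\ref{integrals}. Its third item is a scaled form of \cite[Theorem 1.2]{clf}; we need the stated dependence on $u$ and $v$. A family of band-limited functions $f$ is \emph{bounded} if the $\check f$ have a common compact support and are bounded in $C^2$. A family of smoothed steps is bounded if the derivatives form a bounded family.

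\begin{proposition}\label{smooth}
\leavevmode
\begin{enumerate}
\item For $t$ in a compact set, uniformly in $z,w\in M$,
\begin{equation}\label{loc}
|e^{-itA_k}(z,w)|\le Ck^ne^{-ck\dist(z,\varphi_tw)^2}+O(k^{-\infty}).
\end{equation}
\item For $x\in\Sigma$ we have $\mcv_{k,t+t'}(x)=\mcv_{k,t}(\varphi_{t'}x)\mcv_{k,t'}(x)$.
\item Let $x$ and $y$ range over two compact arcs of trajectories in $\Sigma$, let $f$ range over a bounded family of band-limited functions, and let $\sigma=|u|+|v|\le k^{1/4}$. Then
\begin{multline}\label{smoothformula}
c_kf(A_k)(y_u,x_v)=\frac1{2\pi}\sum_{t:\ \varphi_tx=y}\check f(t)\big\langle\mcv_{k,t}(x)\eta_x(v),\eta_y(u)\big\rangle\\
+O\big((\sigma k^{-1/2}+k^{-1})(1+\sigma)^7\big).
\end{multline}
If the arcs lie on different orbits, the left side is $O(k^{-\infty})$. Both statements also hold for bounded families of smoothed steps, provided that $\dist(x,y)$ is bounded below.
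\item Let $f$ be band-limited and let $z_k\to x\in M$. If $x\notin\Sigma$, then $c_kf(A_k)(z_k,z_k)\to0$. If $x\in\Sigma$, then
\[
\limsup_kc_k|f(A_k)(z_k,z_k)|\le\frac1{|X_x|}\sum_{t:\ \varphi_tx=x}|\check f(t)|\,\|P_t(x)\|^{-1/2}.
\]
\end{enumerate}
\end{proposition}

By the last item and compactness, every band-limited $f$ satisfies
\begin{equation}\label{supbound}
\sup_{z\in M}c_k|f(A_k)(z,z)|=O(1).
\end{equation}

\begin{lemma}\label{major}
Let $h$ be bounded and rapidly decreasing. There is a band-limited $\rho\ge0$ such that $|h(\tau\lambda)|\le\rho(\lambda)$ for all $\lambda\in\RR$ and $\tau\ge1$.
\end{lemma}

\begin{proof}
Take a band-limited $\rho_0\ge0$ with $\int_{-1}^1\rho_0\ge1$. Put $h^*(\lambda)=\sup_{|\mu|\ge|\lambda|-1}|h(\mu)|$ and $\rho=h^**\rho_0$. Then $\rho$ is band-limited, and $h^*(\lambda-s)\ge|h(\tau\lambda)|$ for $|s|\le1$.
\end{proof}

Fix a smoothed step $\Theta$. Put $h=\one_{[0,\infty)}-\Theta$, and let $\rho$ be given by Lemma \ref{major}. Then $\Pi_{k,E_k}-\Theta(\tau A_k)=h(\tau A_k)$. Expanding in an eigenbasis and applying the Cauchy--Schwarz inequality and (\ref{supbound}), we obtain, for $\tau'\ge\tau\ge1$,
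\begin{equation}\label{taub}
\sup_{z\in M}c_k|h(\tau'A_k)(z,w)|\le C\big(c_k\,\rho(\tau A_k)(w,w)\big)^{1/2}.
\end{equation}
The constant $C$ does not depend on $\tau,\tau',k$ or $w$.

Next, let $x$ be periodic, and write $\Lambda_{k,l}=\Lambda_k+2\pi l/T$. Proposition \ref{smooth}(2) gives $\mcv_{k,t+mT}(x)=\mcv_{k,t}(x)\mcr_k^m$. For band-limited $f$, Poisson summation and the spectral theorem give
\begin{equation}\label{poisson}
\frac1{2\pi}\sum_m\check f(t+mT)\mcr_k^m=\frac1T\sum_lf(\Lambda_{k,l})e^{it\Lambda_{k,l}} .
\end{equation}
The scalar identity behind (\ref{poisson}) also holds for $f=\Theta$, in the sense of distributions in $t$, because $\check\Theta=i\check\theta/(t+i0)$ has compact support. Moreover, $\one_{[0,\infty)}(\Lambda_{k,l})=\one_{l\ge0}$, and $\sum_{l\ge0}e^{2\pi ilt/T}=(1-e^{2\pi it/T})^{-1}$ as distributions on $\RR\setminus T\ZZ$. Hence, for any smoothed step and $t\notin T\ZZ$,
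\begin{equation}\label{poissonstep}
\frac1{2\pi}\sum_m\check\Theta(t+mT)\mcr_k^m=G_k(t)-\frac1T\sum_lh(\Lambda_{k,l})e^{it\Lambda_{k,l}} .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Define $D_{k,\tau}=\check\rho(0)/(2\pi\tau)$ if $x$ is not periodic, and $D_{k,\tau}=\frac1T\sum_l\rho(\tau\Lambda_{k,l})$ if it is. These operators are non-negative and uniformly bounded for $\tau\ge1$. By (\ref{smoothformula}) and (\ref{poisson}), for fixed $\tau$ and bounded $v$,
\begin{equation}\label{mass}
c_k\,\rho(\tau A_k)(x_v,x_v)=\langle D_{k,\tau}\eta_x(v),\eta_x(v)\rangle+o(1).
\end{equation}

\begin{lemma}\label{nonres}
If $x$ is non-resonant and $B\subset T_xM$ is bounded, then
\[
\lim_{\tau\to\infty}\limsup_{k\to\infty}\ \sup_{v\in B}\ \langle D_{k,\tau}\eta_x(v),\eta_x(v)\rangle=0 .
\]
\end{lemma}

\begin{proof}
Only the periodic case needs proof. We have $D_{k,\tau}=d_\tau(\zeta_k\mcv_T(x))$, where
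\[
d_\tau(e^{-iT\lambda})=\frac1T\sum_l\rho\big(\tau(\lambda+2\pi l/T)\big).
\]
The functions $d_\tau$ are uniformly bounded, and they tend to $0$ locally uniformly on $S^1\setminus\{1\}$.

Suppose that the lemma fails. Then there are sequences $\tau_i,k_i\to\infty$ and $v_i\to v$, with $\zeta_{k_i}\to\zeta$, along which the inner product is bounded below. By continuity we may replace $v_i$ with $v$. For every $\nu\ne\zeta^{-1}$ we have $d_{\tau_i}(\zeta_{k_i}\nu)\to0$. By dominated convergence, the spectral measure of $\mcv_T(x)$ in the vector $\eta_x(v)$ must have an atom at $\zeta^{-1}$. So $\zeta^{-1}$ is an eigenvalue, and $x$ is resonant.
\end{proof}

Combining (\ref{taub}), (\ref{mass}) and Lemma \ref{nonres}, we get
\begin{equation}\label{approx}
\lim_{\tau\to\infty}\limsup_{k\to\infty}\ \sup_{z\in M,\,v\in B}c_k\big|(\Pi_{k,E_k}-\Theta(\tau A_k))(z,x_v)\big|=0 .
\end{equation}
If $y\in\Sigma\setminus\mco_x$, then $\Theta(\tau A_k)(y_u,x_v)=O(k^{-\infty})$ for each $\tau$. This proves the first item.

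Let $y=\varphi_tx\ne x$. For each $\tau$, Proposition \ref{smooth}(3) gives
\begin{equation}\label{partial}
c_k\Theta(\tau A_k)(y_u,x_v)=\sum_{r:\ \varphi_rx=y}\frac{i\check\theta(r/\tau)}{2\pi r}\big\langle\mcv_{k,r}(x)\eta_x(v),\eta_y(u)\big\rangle+o(1).
\end{equation}
If $x$ is not periodic, the sum has the single term $r=t$. Since $\check\theta(t/\tau)\to1$, (\ref{formula}) follows from (\ref{approx}).

If $x$ is periodic, apply (\ref{poissonstep}) to $\Theta(\tau\,\cdot)$. The last term there is a function of $\Lambda_k$ whose modulus is at most $D_{k,\tau}$. The sum in (\ref{partial}) therefore differs from the leading term of (\ref{formula}) by at most
\[
\|D_{k,\tau}\eta_x(v)\|\,\|\eta_y(u)\|\le C\langle D_{k,\tau}\eta_x(v),\eta_x(v)\rangle^{1/2}.
\]
Now (\ref{formula}) follows from (\ref{approx}) and Lemma \ref{nonres}. All these estimates are uniform in $t$, as stated.

Finally, let $x$ be periodic and not stable. By (\ref{twisted}) and Lemma \ref{spectrum}, the terms of (\ref{series}) are $O(|r|^{-3/2})$. So for fixed $k$, the sum in (\ref{partial}) tends to (\ref{series}) as $\tau\to\infty$. It also tends to the leading term of (\ref{formula}), because $\mcr_k$ has no eigenvalues and hence $D_{k,\tau}\to0$ strongly. \qed

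\medskip
The same argument removes the strong hyperbolicity hypothesis from the pointwise Weyl law of \cite{zz3}.

\begin{corollary}
Let $a<b$, and let $x\in\Sigma$ be periodic and non-resonant for both $\epsilon_k+a$ and $\epsilon_k+b$. (This is automatic unless $x$ is stable.) Then
\[
c_k\one_{[a,b)}(A_k)(x,x)=\frac1T\sum_l\big\langle\one_{[a,b)}(\Lambda_{k,l})\eta_x(0),\eta_x(0)\big\rangle+o(1).
\]
\end{corollary}

\begin{proof}
Apply (\ref{smoothformula}) and (\ref{poisson}) to the band-limited function $\Theta(\tau(\cdot-a))-\Theta(\tau(\cdot-b))$. It differs from $\one_{[a,b)}$ by $h(\tau(\cdot-a))-h(\tau(\cdot-b))$. The resulting errors on the two sides are controlled by (\ref{approx}) and Lemma \ref{nonres}, applied to the two shifted sequences.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Let $r$ be the order of $P$, and put $d=2\pi/(rT)$. By Lemma \ref{spectrum}, the union of the spectra of the $\Lambda_{k,l}$, $l\in\ZZ$, is a lattice $\lambda_k+d\ZZ$ with $0\le\lambda_k<d$. Non-resonance means that $c\le\lambda_k\le d-c$ for some $c>0$ and all large $k$. Every point of $\mco_x$ gives the same lattice, since the return operators are conjugate by Proposition \ref{smooth}(2).

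\begin{lemma}\label{interp}
There is a band-limited $\rho_1\geq0$ with the following property. Put $f_k(\lambda)=\sin(\pi(\lambda-\lambda_k)/d)\,\rho_1(\lambda)$. For every $m\ge1$ there is a smoothed step $\Theta_m$ such that, for large $k$,
\[
|\one_{[0,\infty)}(\lambda)-\Theta_m(\lambda-\lambda_k)|\le C_m|f_k(\lambda)|^m\qquad(\lambda\in\RR).
\]
\end{lemma}

\begin{proof}
Choose a real band-limited $\kappa$ with $\kappa(0)=1$ which vanishes on $d\ZZ\setminus\{0\}$. A suitable band-limited function multiplied by $\sin(\pi\lambda/d)/\lambda$ will do. Then
\[
\Theta_1=\Theta+\sum_lh(ld)\,\kappa(\cdot-ld)
\]
is a smoothed step, and $\Theta_1(ld)=\one_{l\ge0}$.

The function $\one_{[0,\infty)}-\Theta_1(\cdot-\lambda_k)$ vanishes on $\lambda_k+d\ZZ$. Its only jump is at distance at least $c$ from this lattice. Away from the jump, the function and its derivative decrease rapidly, uniformly in $k$. It is therefore bounded by $|\sin(\pi(\lambda-\lambda_k)/d)|$ times a fixed rapidly decreasing function. Lemma \ref{major} provides $\rho_1$ and settles the case $m=1$.

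For general $m$, let $p_m$ be the polynomial with $p_m(0)=0$, $p_m(1)=1$ and $p_m'(s)$ proportional to $s^{m-1}(1-s)^{m-1}$. Then $\Theta_m=p_m(\Theta_1)$ is a smoothed step. For $a\in\{0,1\}$ and bounded $s$ we have $|a-p_m(s)|\le C_m|a-s|^m$, which gives the estimate.
\end{proof}

\begin{lemma}\label{allorders}
For every $m\geq1$, uniformly for bounded $v$,
\[
\sup_{z\in M}\big|(\Pi_{k,E_k}-\Theta_m(A_k-\lambda_k))(z,x_v)\big|=O(k^{n-m/5}).
\]
\end{lemma}

\begin{proof}
Let $\gamma=1/(100n)$, and consider the tube
\[
\Omega_k=\{y_u:\ y\in\mco_x,\ |u|\le k^\gamma\}.
\]
Its volume is $O(k^{(\gamma-1/2)(2n-1)})$. The functions $f_k^2$ form a bounded band-limited family, and they vanish on $\lambda_k+d\ZZ$. By (\ref{poisson}), the sum in (\ref{smoothformula}) for $f_k^2(A_k)(y_u,y_u)$ is zero. Thus $f_k^2(A_k)(z,z)=O(k^{n-1+8\gamma})$ on $\Omega_k$. Viewing $f_k(A_k)$ as an operator on $L^2(M,L^k)$, we get
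\begin{equation}\label{HS}
\|f_k(A_k)\one_{\Omega_k}\|_{\mathrm{HS}}^2=\int_{\Omega_k}f_k^2(A_k)(z,z)=O(k^{-\frac12+(2n+7)\gamma})=O(k^{-2/5}).
\end{equation}

Let $\psi=\Pi_k(\cdot,x_v)$, so that $\|\psi\|=O(k^{n/2})$. For bounded $t$, the point $\varphi_t(x_v)$ lies within $O(k^{-1/2})$ of $\mco_x$. For each fixed $l\geq1$, the $f_k^l$ form a bounded band-limited family. Hence (\ref{loc}) shows that $f_k(A_k)^l\psi=O(k^{-\infty})$ outside $\Omega_k$, and the same holds for $l=0$. By (\ref{HS}),
\[
\|f_k(A_k)^{l+1}\psi\|\le Ck^{-1/5}\|f_k(A_k)^l\psi\|+O(k^{-\infty}).
\]
Therefore $\|f_k(A_k)^m\psi\|=O(k^{n/2-m/5})$. By Lemma \ref{interp} and the spectral theorem, $(\Pi_{k,E_k}-\Theta_m(A_k-\lambda_k))\psi$ satisfies the same bound. Finally, $|s(z)|\le Ck^{n/2}\|s\|$ for every $s\in\mch_k$.
\end{proof}

Now apply Proposition \ref{smooth}(3) to the bounded family of steps $\Theta_m(\cdot-\lambda_k)$. For $y\notin\mco_x$ the kernel is $O(k^{-\infty})$. As $m$ is arbitrary, the first claim follows from Lemma \ref{allorders}. For $y=\varphi_tx$, take $m=8$, so that $c_kk^{n-m/5}=O(k^{-1})$. The step agrees with $\one_{[0,\infty)}$ on $\lambda_k+d\ZZ$, so the last term of (\ref{poissonstep}) vanishes. Then (\ref{smoothformula}) gives the second claim. \qed

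\subsection{Proof of Theorem \ref{uniform}}

Assume that the first statement holds and the second fails. Then there are $\tau_i,k_i\to\infty$, $z_i\in M$ and $w_i\to x\in K$ such that $c_{k_i}|h(\tau_iA_{k_i})(z_i,w_i)|$ is bounded below. By (\ref{taub}), there is $c>0$ such that for every fixed $\tau\geq1$,
\[
\liminf_ic_{k_i}\,\rho(\tau A_{k_i})(w_i,w_i)\ge c .
\]
We compare this with Proposition \ref{smooth}(4). If $x\notin\Sigma$, the left side is zero. If $x\in\Sigma$ is not periodic, it is $O(\tau^{-1})$. Otherwise $x$ is periodic and not stable, and by Lemma \ref{spectrum} the left side is at most
\[
C\tau^{-1}\sum_{|m|\le C\tau}(1+|m|)^{-1/2}=O(\tau^{-1/2}).
\]
In each case a large $\tau$ gives a contradiction.

Conversely, let $x\in K\cap\Sigma$ be stable. By Lemma \ref{spectrum}, $\mcv_T(x)$ has an eigenvalue $\nu$ whose eigenspace is not orthogonal to $\eta_x(0)$. Choose $\epsilon_k\in[0,2\pi/T)$ with $\zeta_k\nu=1$. Since $\rho(0)>0$, (\ref{mass}) gives $c>0$ such that
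\[
\liminf_kc_k\,\rho(\tau A_k)(x,x)\ge c\qquad\text{for all }\tau\geq1 .
\]
Apply Lemma \ref{major} to $\lambda^2\rho(\lambda)$, and call the resulting function $\rho_2$. For $\delta>0$,
\[
\rho(\tau\lambda)\le\|\rho\|_\infty\one_{[-\delta,\delta)}(\lambda)+(\tau\delta)^{-2}\rho_2(\lambda).
\]
Letting $\tau\to\infty$ and using (\ref{supbound}), we find that $\liminf_kc_k\one_{[-\delta,\delta)}(A_k)(x,x)\ge c/\|\rho\|_\infty$ for every $\delta$. Hence there is a sequence $\delta_k\to0$ for which $c_k\one_{[-\delta_k,\delta_k)}(A_k)(x,x)$ is bounded below. This quantity is $c_k$ times the difference, at $(x,x)$, of the partial Bergman kernels for $\epsilon_k\mp\delta_k$.

On the other hand, for each fixed $\tau$, Lemma \ref{major} and (\ref{supbound}) give
\[
c_k\big(\Theta(\tau(A_k+\delta_k))-\Theta(\tau(A_k-\delta_k))\big)(x,x)=O(\delta_k).
\]
So the second statement fails for one of the sequences $\epsilon_k\pm\delta_k$. \qed

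\section{Estimates of integrals involving the quantum propagator}\label{integrals}

It remains to prove Proposition \ref{smooth}. Let $U_k(t)=e^{-ikt\hat H_k}$, so that $e^{-itA_k}=e^{it(kE+\epsilon_k)}U_k(t)$. Charles and Le Floch (\cite{clf}, Theorem 1.1 and its uniform version in terms of Lagrangian state families) prove that
\begin{equation}\label{clf}
U_k(t)(z,w)=\Big(\frac k{2\pi}\Big)^nF(t,z,w)^{\otimes k}a(t,z,w,k)+O(k^{-\infty}),
\end{equation}
uniformly for $z,w\in M$ and $t$ in a compact interval. With $\Gamma=\{(t,\varphi_tw,w)\}$, the data have the following properties.
\begin{itemize}
\item $F$ is a smooth section, and $F(t,\varphi_tw,w)=e^{-itH(w)}\mct_t(w)$. This is the prequantum lift of $\varphi_t$, which preserves the connection.
\item $|F|<1$ outside $\Gamma$, and $\bar\partial F$, taken on $M\times\overline M$, vanishes to infinite order along $\Gamma$.
\item $a$ has an expansion in powers of $k^{-1}$ in the $C^\infty$ topology. Its leading coefficient at $(t,\varphi_tw,w)$ is the number $a_t(w)$ of (\ref{at}).
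\end{itemize}

Fix $x\in M$ and $t$, and put $y=\varphi_tx$ and $g=d_x\varphi_t$. All estimates below are uniform for $x\in M$ and bounded $t$. Trivialize $L$ along the geodesics issuing from $x$ and from $y$. For small $(s,u,v)$, define $\Phi$ by $\Phi(0)=0$ and
\[
e^{i(t+s)H(x)}F(t+s,\exp_yu,\exp_xv)=e^{\Phi(s,u,v)}\mct_t(x).
\]
By (\ref{gauss}), we have $\langle W(sX_y)\mcu_t(x)e_v,e_u\rangle=a_t(x)e^{Q(s,u,v)}$. Here, with $\xi=gv+sX_y$,
\begin{equation}\label{Q}
Q(s,u,v)=-\tfrac i2s\,\omega(v,X_x)+\tfrac i2\omega(\xi,u)+q(u-\xi)-\tfrac14|u-\xi|^2 .
\end{equation}
In particular, $Q$ is a quadratic form and $\re Q\le-c|u-\xi|^2$.

\begin{lemma}\label{jet}
$\Phi=Q+O(|(s,u,v)|^3)$.
\end{lemma}

\begin{proof}
We write $O(m)$ for terms vanishing to order $m$ at the origin. In our trivializations the connection is $d-i\alpha_x$ near $x$ and $d-i\alpha_y$ near $y$. Both forms equal $\frac12\omega(u,\cdot)+O(2)$ at the point with coordinate $u$.

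The set $\Gamma$ is given by $u=\kappa(s,v)=gv+sX_y+O(2)$, and on it $\Phi=i\vartheta(s,v)$ with $\vartheta$ real. Since the prequantum lift preserves the connection,
\[
d_v\vartheta(0,v)=\kappa(0,\cdot)^*\alpha_y-\alpha_x=O(2).
\]
Since $d_xH=\omega(\cdot,X_x)$, the definition of the lift gives
\[
\partial_s\vartheta=H(x)-H(\exp_xv)+\alpha_y(\partial_s\kappa)=-\omega(v,X_x)+\tfrac12\omega(gv,X_y)+O(2).
\]
Therefore $\vartheta=-\frac12s\,\omega(v,X_x)+O(3)$.

For each $s$, the affine space $\{u=gv+sX_y\}$ is Lagrangian in $T_yM\times\overline{T_xM}$, hence maximally totally real. So a polynomial in $(s,u,\bar v)$ which vanishes on all these spaces is zero.

Let $\Phi_m$ be the part of $\Phi$ of degree $m$. The equation $\bar\partial F=0$ at the origin shows that $\Phi_1$ is a polynomial in $(s,u,\bar v)$. It vanishes on the spaces above, so $\Phi_1=0$. The linear part of the same equation now shows that $\Phi_2+\frac14|u|^2+\frac14|v|^2$ is a polynomial in $(s,u,\bar v)$. So is $Q+\frac14|u|^2+\frac14|v|^2$, since $e^{|v|^2/4}e_v$ is antiholomorphic in $v$. On $\{u=gv+sX_y\}$, both $\Phi_2$ and $Q$ equal $-\frac i2s\,\omega(v,X_x)$. Thus $\Phi_2=Q$.
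\end{proof}

Lemma \ref{jet}, the inequality $|F|<1$ outside $\Gamma$, and compactness give
\begin{equation}\label{Fbound}
|F(t,z,w)|\le e^{-c\dist(z,\varphi_tw)^2}.
\end{equation}
Together with (\ref{clf}), this proves Proposition \ref{smooth}(1).

\begin{lemma}\label{scaled}
Let $x$ range over a compact set on which $X\ne0$, and let $t$ be bounded. There is $\delta_0>0$ such that for $|s|\le\delta_0\sqrt k$, $\sigma=|u|+|v|\le k^{1/4}$ and $r=t+s/\sqrt k$,
\begin{multline*}
\Big(\frac{2\pi}k\Big)^ne^{ikrH(x)}U_k(r)(y_u,x_v)\\
=\Big(a_t(x)e^{Q(s,u,v)}\big(1+k^{-1/2}Y(s,u,v)\big)+O(k^{-1}R^6w)+O(k^{-\infty})\Big)\mct_t(x)^{\otimes k}.
\end{multline*}
Here $Y$ is an odd polynomial of degree at most $3$ with bounded coefficients, $R=1+|s|+\sigma$, and $w=\exp(-c(|s|-C\sigma)_+^2)$.
\end{lemma}

\begin{proof}
Put $\Psi=k\Phi((s,u,v)/\sqrt k)$. Since $X\ne0$, for small $\delta_0$ we have
\[
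\sqrt k\,\dist(y_u,\varphi_rx_v)\ge c|s|-C\sigma .
\]
By (\ref{Fbound}) and (\ref{Q}), both $|e^\Psi|$ and $|e^Q|$ are then at most $w$, for suitable constants. Lemma \ref{jet} gives
\[
\Psi-Q=k^{-1/2}\Phi_3+O(k^{-1}R^4)=O(k^{-1/2}R^3).
\]
The inequality $|e^\Psi-e^Q(1+\Psi-Q)|\le|\Psi-Q|^2\max(|e^\Psi|,|e^Q|)$ now yields
\[
e^\Psi=e^Q(1+k^{-1/2}\Phi_3)+O(k^{-1}R^6w).
\]
The amplitude in (\ref{clf}) is bounded and equals $a_t(x)(1+k^{-1/2}\ell)+O(k^{-1}R^2)$, where $\ell$ is linear in $(s,u,v)$. Multiplying the two expansions gives the claim with $Y=\Phi_3+\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}(2)]
Put $x'=\varphi_{t'}x$. The operators $\mcu_{t+t'}(x)$ and $\mcu_t(x')\mcu_{t'}(x)$ quantize the same map, so it suffices to compare their non-zero coefficients at $e_0$. In the identity
\[
U_k(t+t')(\varphi_tx',x)=\int_MU_k(t)(\varphi_tx',z)\,U_k(t')(z,x),
\]
substitute $z=x'_v$. By (\ref{loc}), Lemma \ref{scaled} and dominated convergence,
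\[
a_{t+t'}(x)=\int\langle\mcu_t(x')e_v,e_0\rangle\langle\mcu_{t'}(x)e_0,e_v\rangle\,dv=\langle\mcu_t(x')\mcu_{t'}(x)e_0,e_0\rangle .
\]
So the two operators agree. The claim follows from Lemma \ref{descent}, because parallel transports compose.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}(3)]
We have $f(A_k)=\frac1{2\pi}\int\check f(r)e^{-irA_k}dr$. Choose $\delta\le\delta_0$ so small that the intervals $|r-t|\le\delta$, for the times $t$ with $\varphi_tx=y$, are disjoint. For bounded $r$ outside these intervals, $\dist(y,\varphi_rx)$ is bounded below, uniformly on the two arcs. By (\ref{loc}), such $r$ contribute $O(k^{-\infty})$. This settles the case of different orbits.

On the interval around $t$, put $r=t+s/\sqrt k$, expand $\check f(r)e^{i\epsilon_kr}$ to first order, and apply Lemma \ref{scaled}. Note that $\int R^6w\,ds=O((1+\sigma)^7)$. Extending the explicit terms to $s\in\RR$ costs $O(k^{-\infty})$. After multiplication by $c_k$, the interval thus contributes
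\[
\Big(\frac{\check f(t)e^{i\epsilon_kt}}{2\pi}\int a_t(x)e^Qds+k^{-1/2}\int e^Q\tilde Y\,ds+O(k^{-1}(1+\sigma)^7)\Big)\mct_t(x)^{\otimes k},
\]
where $\tilde Y$ is odd, of degree at most $3$, with bounded coefficients. By (\ref{defV}), the first term is the one in (\ref{smoothformula}).

The second integral is an odd function of $(u,v)$, because $Q$ is even. Its gradient is bounded for $\sigma\le1$, and the integral itself is $O((1+\sigma)^4)$. Hence it is $O(\sigma(1+\sigma)^3)$. This proves (\ref{smoothformula}).

For a smoothed step, split $\check f(r)=i\check\theta(r)/(r+i0)$ with a cutoff near $r=0$. The part away from $0$ has just been treated. Near $0$, the function $r\mapsto e^{-irA_k}(y_u,x_v)$ is $O(k^{-\infty})$, because $\dist(x,y)$ is bounded below. Its second derivative is $O(k^{n+2})$, because $\|A_k\|=O(k)$. By interpolation, its first derivative is $O(k^{-\infty})$. As $(r+i0)^{-1}$ is a distribution of order one, this part contributes $O(k^{-\infty})$.
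\end{proof}

\begin{remark}\label{explicit}
The same interpolation applies to the remainder in (\ref{clf}). Hence, for fixed $\tau$ and uniformly on $M\times M$,
\[
\Theta(\tau A_k)(z,w)=\frac i{2\pi}\Big(\frac k{2\pi}\Big)^n\int\frac{\check\theta(t/\tau)}{t+i0}\,e^{iktE_k}F(t,z,w)^{\otimes k}a(t,z,w,k)\,dt+O(k^{-\infty}).
\]
\end{remark}

\begin{proof}[Proof of Proposition \ref{smooth}(4)]
Suppose that $x\notin\Sigma$, and put $\psi=\Pi_k(\cdot,z_k)$. By (\ref{loc}) at $t=0$,
\[
\|(\hat H_k-H(z_k))\psi\|^2\le\|(H(\cdot,k)-H(z_k))\psi\|^2=O(k^{n-1}).
\]
Since $H(z_k)$ stays away from $E$, we have $|f(k(\lambda-E_k))|\le C(\lambda-H(z_k))^2+O(k^{-\infty})$ uniformly in $\lambda\in\RR$. Thus $f(A_k)(z_k,z_k)=O(k^{n-1})$, which is the first claim.

Now let $x\in\Sigma$, and fix a small $\delta\le\delta_0/2$. By (\ref{loc}), only times within $\delta$ of some $t_0$ with $\varphi_{t_0}x=x$ contribute. For such a $t_0$, let $t_k$ minimize $\dist(z_k,\varphi_rz_k)$ over $|r-t_0|\le\delta$. Then $t_k\to t_0$.

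If the minimum exceeds $k^{-1/2+1/20}$, the interval contributes $O(k^{-\infty})$. Otherwise $z_k=y_u$, where $y=\varphi_{t_k}z_k$ and $|u|\le k^{1/20}$. Apply Lemma \ref{scaled} at the base point $z_k$ and time $t_k$, with $v=0$. After multiplication by $c_k$, the contribution of the interval has modulus
\[
\frac{|\check f(t_k)|}{2\pi}\Big|\int e^{-is\beta_k}\langle W(sX_y)\mcu_{t_k}(z_k)e_0,e_u\rangle ds\Big|+O\big(k^{-1/2}(1+|u|)^7\big),
\]
where $\beta_k=\sqrt k(H(z_k)-E)$. The error tends to zero. The bound (\ref{twisted}) does not depend on $\beta_k$ or $u$, and $\|P_{t_k}(z_k)\|\to\|P_{t_0}(x)\|$. Summing over $t_0$ gives the second claim.
\end{proof}

\section{Concluding remarks}

Under the hypotheses of Theorem \ref{finite}, Lemma \ref{allorders} reduces the partial Bergman kernel to an integral as in Remark \ref{explicit}, to any prescribed order. We have computed only the leading coefficient. For other orbits, Proposition \ref{sharp} shows that any rate in Theorem \ref{main} requires further assumptions on the dynamics. We have not proved such rates.

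Two questions remain open here. At a resonant orbit the kernel can depend on terms beyond $H$ and $H_1$, and one would like to describe this dependence, perhaps through a normal form near the orbit. Also, Remark \ref{explicit} gives a candidate for the K\"ahler analogue of Melrose--Uhlmann distributions asked about in \cite{sh}, but we have not developed a symbol calculus for such integrals.

\end{document}
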